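\documentclass[11pt]{article}
\usepackage[a4paper, total={6in, 8.6in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\fq}{\mathbb{F}_{q}}
\newcommand{\fqn}{\mathbb{F}_{q^n}}
\newcommand{\fqt}{\mathbb{F}_{q^t}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Tr}{\mathrm{Tr}_{q^n/q}}

\title{A short proof of the classification of minimum size linear sets with complementary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Napolitano, Polverino, Santonastaso and Zullo classified two families of $\fq$-linear sets of rank $k$ and size $q^{k-1}+1$ in $\PG(1,q^n)$: those with a point of weight $k-2$ and, for $n$ prime, those with a point of weight $k-r$ and many points of weight $r$. Their proof depends on the linear analogues of Kneser's and Vosper's theorems. The second of these was obtained by Bachoc, Serra and Z\'emor through the isoperimetric method and Delsarte's linear programming method. We give a short proof which assumes neither theorem and needs only a minimal counterexample and one character sum. We also show that the original statement requires a further hypothesis when $k=2r\geq 6$, and we supply one. Finally, for $n$ prime and $k<n$, we show that minimum size and complementary weights already suffice for the classification.
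\end{abstract}

\section{Introduction}

Let $q$ be a prime power and let $n>1$. A $k$-dimensional $\fq$-subspace $U$ of $\fqn^2$ defines the $\fq$-\textbf{linear set} of \textbf{rank} $k$
\[ L_U=\{\langle u\rangle_{\fqn}\colon u\in U\setminus\{0\}\}\subseteq \PG(1,q^n). \]
The \textbf{weight} of a point $P$ is $w(P)=\dim_{\fq}(U\cap P)$, and two distinct points have \textbf{complementary weights} if their weights add up to $k$. De Beule and Van de Voorde \cite{DBVdV} showed that $|L_U|\geq q^{k-1}+1$ when $k\geq2$ and some point has weight one. If equality holds, $L_U$ is said to have \textbf{minimum size}. Jena and Van de Voorde \cite{JVdV} obtained such sets from products of the subspaces
\[ G_d(\lambda)=\langle 1,\lambda,\ldots,\lambda^{d-1}\rangle_{\fq}, \]
and asked whether there are others. Napolitano, Polverino, Santonastaso and Zullo \cite{NPSZ} found new examples and gave the following classification, whose proof is the subject of this paper.

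\begin{theorem}[cf.\ {\cite[Theorems 3.7 and 3.12]{NPSZ}}]\label{th:main}
Let $L_U$ be an $\fq$-linear set of rank $k$ in $\PG(1,q^n)$.
\begin{itemize}
\item[(A)] Suppose that $k\geq 3$ and that some point has weight $k-2$. Then $L_U$ has minimum size if and only if $U$ is $\GL(2,q^n)$-equivalent to
\[ (\overline{S}\oplus b\,G_m(\mu))\times G_2(\mu), \]
where $\fq(\mu)=\fqt$, $0<m<t$, $\overline{S}$ is a (possibly zero) $\fqt$-subspace of $\fqn$ and $b\in\fqn\setminus\overline{S}$.
\item[(B)] Let $n$ be prime and $4\leq 2r\leq k\leq n$. Suppose that a point $P$ has weight $k-r$ and that more than $q^{k-2r}$ other points have weight $r$. If $k=2r\geq 6$, suppose also that some point has weight $r-1$. Then $U$ is $\GL(2,q^n)$-equivalent to $G_{k-r}(\lambda)\times G_r(\lambda)$ for some $\lambda\in\fqn\setminus\fq$. In particular, $L_U$ has minimum size.
\end{itemize}
\end{theorem}

The two cases listed in \cite[Theorem 3.7]{NPSZ} are $\overline{S}=\{0\}$ and $\overline{S}\neq\{0\}$, and only the first occurs when $n$ is prime. The hypothesis for $k=2r\geq6$ does not appear in \cite[Theorem 3.12]{NPSZ}, but that theorem is false without it (Example \ref{ex:balanced}). Since the conclusion of (B) implies the added hypothesis, (B) covers every instance in which the original classification holds. Our references to \cite{NPSZ} are to the arXiv version of January 2022.

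The difficulty of Theorem \ref{th:main} lies in the linear analogue of Vosper's theorem. We call a subspace $g\,G_d(\lambda)$, with $g\in\fqn^*$ and $\lambda\in\fqn\setminus\fq$, a \textbf{progression} with \textbf{ratio} $\lambda$.

\begin{theorem}[cf.\ {\cite[Theorem 3]{BSZ17}}]\label{th:vosper}
Let $n$ be prime and let $A,B,C$ be $\fq$-subspaces of $\fqn$ of dimension at least two, whose dimensions add up to $n+1$. If $\Tr(abc)=0$ for all $a\in A$, $b\in B$ and $c\in C$, then $A,B,C$ are progressions with a common ratio.
\end{theorem}

The formulation in \cite{BSZ17} is recovered by taking for $C$ the orthogonal complement of the set of products $ab$. In \cite{NPSZ} this theorem is quoted, together with the linear Kneser theorem of \cite{BSZ18}. Its proof by Bachoc, Serra and Z\'emor has two stages. They first develop the theory of fragments and atoms in field extensions, in order to reach a Sidon space of dimension $r$ whose square has dimension $2r-1$. They then exclude such a space for $r\geq3$ by applying Delsarte's linear programming method to quadratic forms.

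We prove Theorem \ref{th:vosper} in full. The first stage is replaced by a short argument on a minimal counterexample, and the second by one character sum which is the same in every characteristic (Lemma \ref{lem:herm}). The symmetric formulation also removes the computations with dual bases made in \cite{NPSZ}. Apart from basic facts on finite fields and Hermitian forms, the only result quoted in the proof of Theorem \ref{th:main} is the size of the known examples.

Several ingredients come from earlier work. The link between points of weight $r$ and Theorem \ref{th:vosper} is due to \cite{NPSZ}. Lemmas \ref{lem:chain} and \ref{lem:trio}(b) are versions of \cite[Lemma 3.1]{NPSZ} and \cite[Lemmas 4 and 5]{BSZ17}, and the configuration excluded in Lemma \ref{lem:herm} is the one isolated in \cite{BSZ17}. Lemma \ref{lem:trio}(a) and the linear form of Dyson's transform go back to Hou, Leung and Xiang \cite{HLX}. The use of trios is borrowed from Boothby, DeVos and Montejano \cite{BDM}. Extending symmetric forms to Hermitian forms and counting common zeros is a technique of Dumas, Gow and Sheekey \cite{DGS} and Gow \cite{Gow}. Lemma \ref{lem:herm} could also be deduced from the bounds of Schmidt \cite{Schmidt}, which rest on association schemes.

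The last two sections are not needed for Theorem \ref{th:main}. Section \ref{sec:constr} gives a brief proof that the examples of \cite{NPSZ} with complementary weights are new. Section \ref{sec:crit} concerns a stronger form of (B), announced in the introduction of \cite{NPSZ} but not proved there, in which minimum size replaces the assumption on the number of points of weight $r$. We prove it for $k<n$. We do not settle it for $k=n$ and $r\geq3$.

\section{Preliminaries}

Subspaces and dimensions are over $\fq$ unless another field is named.

\subsection{Linear sets}

Counting the nonzero vectors of $U$ gives
\begin{equation}\label{eq:count}
\sum_{P\in L_U}(q^{w(P)}-1)=q^k-1.
\end{equation}
A linear set without points of weight one therefore has at most $(q^k-1)/(q^2-1)$ points. So, for $k\geq2$, minimum size simply means $|L_U|=q^{k-1}+1$.

Write $P_\infty=\langle(1,0)\rangle_{\fqn}$ and $P_\xi=\langle(\xi,1)\rangle_{\fqn}$ for $\xi\in\fqn$. The weights of two distinct points add up to at most $k$. In the case of equality, $U$ is the direct sum of its intersections with the two points. After moving them to $P_\infty$ and $P_0$ by an element of $\GL(2,q^n)$, we have $U=S\times T$ and
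\begin{equation}\label{eq:weight}
w(P_\infty)=\dim S,\qquad w(P_\xi)=\dim\{y\in T\colon \xi y\in S\}.
\end{equation}

\begin{theorem}[{\cite[Theorem 2.7]{JVdV}}]\label{th:JVdV}
Let $\lambda\in\fqn\setminus\fq$ have degree $t$ over $\fq$, and let $s,r\geq1$ with $s+r\leq t+1$. Then the linear set defined by $G_s(\lambda)\times G_r(\lambda)$ has $q^{s+r-1}+1$ points.
\end{theorem}

\subsection{The trace form and trios}

We write $X^\perp$ for the orthogonal complement of a subspace $X\subseteq\fqn$ under the nondegenerate form $\Tr(xy)$, so that $\dim X^\perp=n-\dim X$. A \textbf{trio} is a triple $(A,B,C)$ of nonzero subspaces of $\fqn$ with $\Tr(abc)=0$ for all $a\in A$, $b\in B$ and $c\in C$. Its \textbf{size} is $\dim A+\dim B+\dim C$, and it is \textbf{critical} if its size is $n+1$. The members of a trio are proper subspaces, and they may be permuted freely.

If $(A,B,C)$ is a trio and $A\cap\xi B\neq\{0\}$, then its \textbf{transform}
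\begin{equation}\label{eq:transform}
(A+\xi B,\ A\cap\xi B,\ \xi^{-1}C)
\end{equation}
is a trio of the same size. Indeed, if $a'=\xi b'\in A\cap \xi B$, then $(a+\xi b)a'\xi^{-1}c=ab'c+a'bc$ has trace zero, and the size is preserved by Grassmann's formula.

\section{Classification of linear sets of minimum size}

Both parts of Theorem \ref{th:main} use the following lemma.

\begin{lemma}\label{lem:chain}
Let $S\neq\{0\}$ be a subspace of $\fqn$ and let $\fq(\mu)=\fqt\subseteq\fqn$ with $t>1$. Then $\dim(S+\mu S)=\dim S+1$ if and only if $S=\overline{S}\oplus b\,G_m(\mu)$, where $\overline{S}$ is an $\fqt$-subspace, $b\notin\overline{S}$ and $0<m<t$.
\end{lemma}
\begin{proof}
If $S$ has this form, then $b\fqt\cap\overline{S}=\{0\}$ and $S+\mu S=\overline{S}\oplus b\,G_{m+1}(\mu)$, as required.

For the converse, use induction on $\dim S$. The subspace $S'=S\cap\mu^{-1}S$ is a hyperplane of $S$, and $S'+\mu S'\subseteq S$. If $\mu S'=S'$, take $\overline{S}=S'$, $m=1$ and any $b\in S\setminus S'$. Otherwise $S'+\mu S'=S$. Induction then gives $S'=\overline{S}\oplus b\,G_{m'}(\mu)$ with $0<m'<t$, so that $S=\overline{S}\oplus b\,G_{m'+1}(\mu)$. Finally, $m'+1\neq t$ because $\mu S\neq S$.
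\end{proof}

\subsection{Linear sets with a point of weight $k-2$}

\begin{proof}[Proof of Theorem \ref{th:main}(A)]
Fix a point of weight $s=k-2$. The other points of $L_U$ have weight one or two; let $N_1$ and $N_2$ be their numbers. By \eqref{eq:count} we have $N_1+(q+1)N_2=q^{s+1}+q^s$, and hence
\[ |L_U|=1+q^{s+1}+q^s-qN_2. \]
So $L_U$ has minimum size exactly when $N_2=q^{s-1}$, and then it has two points with complementary weights $s$ and $2$. In both directions of the statement we may therefore assume, after rescaling the second coordinate, that $U=S\times G_2(\mu)$ with $\mu\notin\fq$ and that the fixed point is $P_\infty$. Now \eqref{eq:weight} gives $N_2=|S\cap\mu^{-1}S|$. This equals $q^{s-1}$ if and only if $\dim(S+\mu S)=s+1$, and Lemma \ref{lem:chain} applies.
\end{proof}

\subsection{The case of prime $n$}

When $n$ is prime, every $\mu\in\fqn\setminus\fq$ generates $\fqn$. Thus no proper nonzero subspace is invariant under multiplication by $\mu$. Moreover, $\overline{S}=\{0\}$ in Lemma \ref{lem:chain}, so a subspace $S$ with $\dim(S+\mu S)=\dim S+1$ is a progression with ratio $\mu$.

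\begin{lemma}\label{lem:trio}
Let $n$ be prime and let $(A,B,C)$ be a trio.
\begin{itemize}
\item[(a)] Its size is at most $n+1$.
\item[(b)] If it is critical and $B$ is a progression with ratio $\lambda$ and dimension $r\geq2$, then $A$ and $C$ are progressions with ratio $\lambda$.
\end{itemize}
\end{lemma}
\begin{proof}
\textbf{(a)} Use induction on $\dim B$. If $B=x\fq$, then $xA\subseteq C^\perp$ and the bound follows. Otherwise take independent $x,y\in B$. As $A$ is not invariant under $y/x$, there is $a\in A$ with $ay/x\notin A$. For $\xi=a/x$, the subspace $A\cap\xi B$ contains $\xi x\neq0$ but not $\xi y$. So the induction hypothesis applies to the transform \eqref{eq:transform}.

\textbf{(b)} After rescaling $B$ and $C$, we may assume that $B=G_r(\lambda)$. The subspaces $A_i=A+\lambda A+\cdots+\lambda^iA$, for $0\leq i\leq r-1$, lie in $C^\perp\neq\fqn$. None of them is invariant under $\lambda$, so $A_0\subsetneq A_1\subsetneq\cdots\subsetneq A_{r-1}$. Since $\dim C^\perp=\dim A+r-1$, each step raises the dimension by exactly one. In particular $\dim(A+\lambda A)=\dim A+1$, and $A$ is a progression with ratio $\lambda$. By symmetry, so is $C$.
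\end{proof}

The next lemma takes the place of the linear programming argument of \cite{BSZ17}.

\begin{lemma}\label{lem:herm}
Let $n$ be odd and let $B,W$ be subspaces of $\fqn$ of dimensions $r\geq2$ and $2r-1$. If $xB+yB=W$ for all independent $x,y\in B$, then $r=2$.
\end{lemma}
\begin{proof}
Let $e_1,\ldots,e_r$ be a basis of $B$. To each linear form $\varphi\colon W\to\fq$ attach the symmetric matrix $M_\varphi=(\varphi(e_ie_j))$. Its kernel corresponds to $\{x\in B\colon\varphi(xB)=0\}$, so by hypothesis $M_\varphi$ has corank at most one when $\varphi\neq0$. Let $R_0$ and $R_1$ be the numbers of nonzero forms of corank $0$ and $1$. For each nonzero $x\in B$, exactly $q^{r-1}-1$ nonzero forms vanish on $xB$. Therefore
\begin{equation}\label{eq:R}
R_0+R_1=q^{2r-1}-1,\qquad R_1=\frac{q^r-1}{q-1}\,(q^{r-1}-1).
\end{equation}

For $z\in\F_{q^2}^r$, compute in $\F_{q^{2n}}$ the product
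\[ N(z)=\Big(\sum_i z_ie_i\Big)\Big(\sum_j z_j^qe_j\Big)=\sum_i z_i^{q+1}e_i^2+\sum_{i<j}(z_iz_j^q+z_i^qz_j)e_ie_j. \]
The coefficients on the right lie in $\fq$, so $N(z)\in W$. Since $n$ is odd, the $e_i$ remain independent over $\F_{q^2}$, so $N(z)\neq0$ for $z\neq0$.

The map $z\mapsto\varphi(N(z))$ is the Hermitian form with matrix $M_\varphi$. If $M_\varphi$ has corank $c$, this form is $z_1^{q+1}+\cdots+z_{r-c}^{q+1}$ in suitable coordinates. Let $\psi$ be a nontrivial additive character of $\fq$. The norm maps $\F_{q^2}^*$ onto $\fq^*$ with fibres of size $q+1$, so $\sum_{a\in\F_{q^2}}\psi(a^{q+1})=1-(q+1)=-q$. Hence
\[ \sum_{z\in\F_{q^2}^r}\psi(\varphi(N(z)))=(-q)^{r-c}q^{2c}=(-q)^{r+c}. \]
Now sum over all $\varphi$. By orthogonality of characters only $z=0$ contributes on the left, and we obtain
\[ q^{2r-1}=q^{2r}+(-q)^r(R_0-qR_1). \]
Thus $|R_0-qR_1|=q^r-q^{r-1}$. By the first equation in \eqref{eq:R},
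\[ (q+1)R_1\leq q^{2r-1}-1+q^r-q^{r-1}=(q^r-1)(q^{r-1}+1). \]
By the second, this says $(q+1)(q^{r-1}-1)\leq(q-1)(q^{r-1}+1)$, that is, $q^{r-1}\leq q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:vosper}]
Call a critical trio \emph{bad} if all its members have dimension at least two and at least one member is not a progression. By Lemma \ref{lem:trio}(b), it suffices to show that there are no bad trios. By the same lemma, no member of a bad trio is a progression.

Suppose that $(A,B,C)$ is bad, with $r=\dim B$ as small as possible and, subject to this, with $s=\dim A$ as small as possible. Then $s\geq r$ and $\dim C\geq r$ by symmetry, and $r\geq3$ because every two-dimensional subspace is a progression. In particular the prime $n$ is odd.

Take any independent $x,y\in B$ and put $D=x^{-1}A\cap y^{-1}A$. Since $xA+yA$ lies in $C^\perp$, which has dimension $s+r-1$,
\begin{equation}\label{eq:D}
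\dim D=\dim(xA\cap yA)=2s-\dim(xA+yA)\geq s-r+1\geq1.
\end{equation}
For nonzero $\xi\in D$, the subspace $A\cap\xi B$ contains $\xi x$ and $\xi y$, and $\xi^{-1}C$ is not a progression. So the transform \eqref{eq:transform} is bad, and the minimality of $r$ forces $\xi B\subseteq A$.

It follows that $(D,B,A^\perp)$ is a trio. By \eqref{eq:D} its size is at least $n+1$. Lemma \ref{lem:trio}(a) then shows that it is critical and that
\[ \dim D=s-r+1<s,\qquad xA+yA=C^\perp. \]
We have $\dim A^\perp=r+\dim C-1\geq2$. If also $\dim D\geq2$, this trio would be bad, against the minimality of $s$. Hence $s=r$ and $A=\xi B$ for some $\xi$.

Fix such a $\xi$. As $x,y$ were arbitrary, $xB+yB$ equals the $(2r-1)$-dimensional subspace $\xi^{-1}C^\perp$ for all independent $x,y\in B$. Lemma \ref{lem:herm} gives $r=2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(B)]
We may assume that $P=P_\infty$ and $U=S\times T$, with $\dim S=s=k-r$ and $\dim T=r$. By \eqref{eq:weight}, the point $P_\xi$ has weight $r$ if and only if $\xi$ lies in the subspace
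\[ J=\{\xi\in\fqn\colon\xi T\subseteq S\}. \]
So $\dim J\geq s-r+1$ by hypothesis, and $(J,T,S^\perp)$ is a trio of size at least $n+1$. By Lemma \ref{lem:trio}(a) it is critical and $\dim J=s-r+1$. Note that $\dim S^\perp\geq r\geq 2$.

We claim that $T$ is a progression. This is clear if $r=2$, and it follows from Theorem \ref{th:vosper} if $s>r$. If $s=r\geq3$, then $S=\xi T$ for some $\xi$, and some point $P_\eta$ with $\eta\neq0$ has weight $r-1$. For $\mu=\eta/\xi$ this means $\dim(T\cap\mu T)=r-1$, so the claim follows from Lemma \ref{lem:chain}.

Write $T=g\,G_r(\lambda)$. Lemma \ref{lem:trio}(b) gives $J=h\,G_{s-r+1}(\lambda)$. Thus $S$ contains $gh\,G_s(\lambda)$, and the two are equal because $\lambda$ has degree $n>s$. Rescaling the coordinates takes $U$ to $G_s(\lambda)\times G_r(\lambda)$, and Theorem \ref{th:JVdV} gives the size of $L_U$.
\end{proof}

For $U=G_r(\lambda)\times G_r(\lambda)$ the point $P_\lambda$ has weight $r-1$. So the hypothesis added for $k=2r\geq6$ follows from the conclusion of (B). It does not follow from the other hypotheses, as we now show with a Sidon space of the kind constructed in \cite{RRT}.

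\begin{example}\label{ex:balanced}
Let $n\geq7$ be prime, $\lambda\in\fqn\setminus\fq$, $T=\langle1,\lambda,\lambda^3\rangle_{\fq}$ and $U=T\times T$. Here $k=6$ and $r=3$. The point $P_\infty$ and the $q$ points $P_\xi$ with $\xi\in\fq$ have weight three, and $q>q^{k-2r}=1$.

Suppose that $w(P_\xi)\geq2$. Then $x'=\xi x$ and $y'=\xi y$ lie in $T$ for some independent $x,y\in T$, and $x'y=xy'$. The six products $1,\lambda,\lambda^2,\lambda^3,\lambda^4,\lambda^6$ of two basis elements of $T$ are independent. So this identity also holds when the elements of $T$ are read as linear forms in three indeterminates. Unique factorization gives $x'\in x\fq$, that is, $\xi\in\fq$. All other points of $L_U$ thus have weight one, and \eqref{eq:count} yields
\[ |L_U|=q^5+q^4-q^2+1>q^5+1. \]
\end{example}

\section{Constructions and $\mathrm{\Gamma L}(2,q^n)$-equivalence}\label{sec:constr}

The following examples are those of \cite[Corollary 4.2]{NPSZ}, and their inequivalence in rank $n$ is treated in \cite[Theorem 5.1]{NPSZ}. For $j=2$ they are the subspaces of Theorem \ref{th:main}(A) with $\overline{S}\neq\{0\}$.

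\begin{proposition}
Let $\fq(\mu)=\fqt$, let $\overline{S}$ be an $\fqt$-subspace of $\fqn$ of dimension $\ell\geq1$ over $\fqt$, and let $b\in\fqn\setminus\overline{S}$. For $m\geq1$ and $j\geq2$ with $m+j\leq t+1$, put
\[ U=(\overline{S}\oplus b\,G_m(\mu))\times G_j(\mu). \]
Then $L_U$ has minimum size, and $U$ is not $\mathrm{\Gamma L}(2,q^n)$-equivalent to any subspace in Theorem \ref{th:JVdV}.
\end{proposition}
\begin{proof}
The points of $L_U$ other than $P_\infty$ are the $P_{\sigma+b\eta}$, where $\sigma\in\overline{S}$ and $\eta\in\fqt$ is the quotient of an element of $G_m(\mu)$ by a nonzero element of $G_j(\mu)$. By Theorem \ref{th:JVdV} there are $q^{m+j-1}$ such $\eta$. Hence $|L_U|=q^{t\ell+m+j-1}+1$.

Since $s=t\ell+m>t\geq j$, the point $P_\infty$ is the only one of largest weight. Suppose that a semilinear bijection takes $U$ to a subspace in Theorem \ref{th:JVdV}, written with its larger factor first. Comparing weights, this subspace is $G_s(\lambda)\times G_j(\lambda)$ and the map fixes $P_\infty$. It therefore acts on second coordinates as $y\mapsto cy^\rho$, with $c\neq0$ and $\rho\in\mathrm{Aut}(\fqn)$. Then $1,\lambda\in c\fqt$, so $\lambda\in\fqt$. But $\lambda$ has degree at least $s+j-1>t$.
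\end{proof}

\section{Critical pairs from minimum size}\label{sec:crit}

We finally show that minimum size alone produces a critical trio. Like the bound in \cite{DBVdV}, this comes from counting the zeros of a polynomial. Put $[d]=(q^d-1)/(q-1)$. We use Moore's identity \cite[Lemma 3.51]{LN}: up to a factor in $\fq^*$, the determinant $\det(Z_h^{q^{e-1}})_{1\leq h,e\leq d}$ is the product of the $[d]$ nonzero $\fq$-linear combinations of $Z_1,\ldots,Z_d$, taken up to scalars.

\begin{proposition}\label{prop:det}
If $L_U$ has rank $k\geq3$ and minimum size, then the elements $\det(u,u')$, for $u,u'\in U$, span a subspace of $\fqn$ of dimension $k-1$.
\end{proposition}
\begin{proof}
From \eqref{eq:count} and $[w]=1+q[w-1]$ we get
\begin{equation}\label{eq:excess}
\sum_{P\in L_U}[w(P)-1]=\frac{[k]-q^{k-1}-1}{q}=[k-2].
\end{equation}
So at least $q^{k-1}+1-[k-2]>[k-2]$ points have weight one. Let $v\in U$ define one of them, so that $\det(v,U)$ has dimension $k-1$. Let $\varphi\colon\fqn\to\fq$ be any linear form vanishing on $\det(v,U)$. Then $\omega=\varphi\circ\det$ is an alternating form on $U$ with $v$ in its radical, and it suffices to prove that $\omega=0$.

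For $u=(x,y)\in U$ put $\ell_u=xY-yX\in\fqn[X,Y]$. Given a basis $u_1,\ldots,u_k$ of $U$, let $\Delta_{ij}$ be the Moore determinant of the $\ell_{u_h}$ with $h\neq i,j$, and put
\[ f=\sum_{i<j}(-1)^{i+j}\omega(u_i,u_j)\Delta_{ij}. \]
This polynomial is zero or homogeneous of degree $[k-2]$. Up to sign, it is the value at $(u_1,\ldots,u_k)$ of the alternating $\fq$-multilinear map $\omega\wedge\ell\wedge\ell^q\wedge\cdots\wedge\ell^{q^{k-3}}$. Hence a change of basis only multiplies $f$ by a nonzero constant. By Moore's identity, $\Delta_{ij}$ vanishes at a point $P$ to order exactly $[d]$, where $d$ is the dimension of $P\cap\langle u_h\colon h\neq i,j\rangle_{\fq}$.

Let $P$ have weight $w\geq1$, and choose the basis so that $u_1,\ldots,u_w$ span $U\cap P$. The terms with $i,j\leq w$ have coefficient zero, and the others have $d\geq w-1$. Thus $f$ vanishes at $P$ to order at least $[w-1]$. If $w=1$, we may also arrange that $\omega(u_1,u_j)=0$ for $j\geq3$. Then $f(u_1)=-\omega(u_1,u_2)\Delta_{12}(u_1)$ with $\Delta_{12}(u_1)\neq0$. So $f$ vanishes at a point of weight one if and only if the corresponding vectors of $U$ lie in the radical of $\omega$.

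In particular $f$ vanishes at $\langle v\rangle_{\fqn}$. Together with \eqref{eq:excess}, this gives more than $[k-2]$ zeros counted with multiplicity, so $f=0$. The radical of $\omega$ therefore meets all points of weight one, and so has dimension greater than $k-2$. An alternating form has even rank, so $\omega=0$.
\end{proof}

\begin{corollary}
Let $n$ be prime and $4\leq2r\leq k<n$. If $L_U$ has rank $k$, minimum size and two distinct points of weights $k-r$ and $r$, then $U$ is $\GL(2,q^n)$-equivalent to $G_{k-r}(\lambda)\times G_r(\lambda)$ for some $\lambda\in\fqn\setminus\fq$.
\end{corollary}
\begin{proof}
We may assume that $U=S\times T$. The span $W$ of the determinants is then the span of the products $xy$ with $x\in S$ and $y\in T$. By Proposition \ref{prop:det}, $\dim W=k-1\leq n-2$. So Theorem \ref{th:vosper} applies to $(S,T,W^\perp)$.
\end{proof}

\end{document}
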